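# Majority on Rings with Two-State Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the density classification task, a two-state cellular automaton must turn every cell of a ring into the symbol that is initially in the majority. Its standard score is the fraction of the $2^n$ inputs on which it succeeds. Land and Belew proved in 1995 that no rule is perfect, which left open how well one rule can do on large rings. We show that the supremum of the asymptotic scores is $1$ and that it is not attained. For every $\varepsilon>0$, an explicit deterministic two-state rule classifies a $1-\varepsilon$ fraction of the inputs on every sufficiently large ring, in polynomial time. On the other hand, every rule fails on a constant fraction of the inputs on all large rings of prime size.

## 1 Introduction

A group of identical agents, each holding one bit and seeing a few neighbors, would like to agree on the bit that most of them started with. Packard [1] proposed this *density classification task* as a test of what cellular automata can compute, and it has been a benchmark ever since. In simulations on uniformly random rings of 149 cells, the rule of Gács, Kurdyumov and Levin [2] succeeds about 82% of the time. Evolutionary search [3, 4] has raised this figure to about 89%.

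Land and Belew [5] showed that no two-state rule succeeds on all inputs. As noted in [6], this says nothing about how well a rule can perform. A uniformly random input has a majority margin of order $\sqrt n$, so a rule with a score near $1$ must take nearly every bit into account. It must then erase all traces of its computation, although it has no clock and does not know $n$. A constant rule scores about $1/2$. To our knowledge, no rule has been proved to stay above $1/2$ by a fixed amount as $n\to\infty$.

**Problem Statement:** We keep the task in its original form: two states, one deterministic rule for all ring sizes, and a uniform final configuration. We ask two questions. 1) *How large can the asymptotic fraction of correctly classified inputs be?* 2) *Can that fraction tend to one?*

Earlier positive results change the task in one of three ways (see also Appendix C).

***Theme 1:*** One relaxes the output convention [7], or uses an external clock to switch rules at a time that depends on $n$ [8].

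***Theme 2:*** One allows randomness or more states, with parameters tuned to the ring size [9, 10].

***Theme 3:*** One moves to an infinite lattice whose cells are independent coins with a fixed bias [6, 11]. There the margin is linear in the number of cells, and the computation never has to finish.

**Main Contributions:**

1) For every $\varepsilon>0$, we construct a two-state rule that classifies at least a $1-\varepsilon$ fraction of the inputs on all sufficiently large rings (Theorem 1).

2) We prove that this fraction cannot tend to one for any rule (Theorem 2). This strengthens the conclusion of [5] from one bad input to a constant fraction of all inputs.

The construction adapts an idea that Schoenebeck, Su and Subramanian [12] used against information cascades, and that has its roots in Cover's work on finite memory [13]. In [12], most agents on a line are silent and only relay a bounded message about runs of signals. Rare active agents may overturn the current verdict. Their spacing grows at a rate that makes wrong verdicts temporary while keeping the harm to right ones summable. Here, rare runs in the input create the active sites, and the cells between them relay votes. Every local verdict is superseded by that of a longer-lived site, and the votes lost in these handovers are summable over all scales.

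## 2 Problem Formulation

**Automata on rings.** A two-state cellular automaton of radius $r\ge1$ is given by a local rule $\varphi:\{0,1\}^{2r+1}\to\{0,1\}$. On the ring $\mathbb Z_n$ it acts by $F(x)_i=\varphi(x_{i-r},\dots,x_{i+r})$. *Step $t$* leads from time $t$ to time $t+1$, and the input is the configuration at time $0$.

**Majority and performance.** The *surplus* of a word is its number of ones minus its number of zeros. We write $S$ for the surplus of the input.

**Definition 1.** $F$ *classifies* $x$ if $S>0$ and $F^t(x)=1^n$ for all large $t$, or if $S<0$ and $F^t(x)=0^n$ for all large $t$. The *performance* $\mathrm{Perf}_n(F)$ is the fraction of $x\in\{0,1\}^n$ that $F$ classifies.

Ties thus count as failures. All probabilities refer to a uniformly random input, and $\|\cdot\|$ is the $L^2$ norm.

## 3 Ring Network, Strategy, and Codewords

### 3.1 Deadline-based Strategy

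***Step 1:*** Certain rare words of the input, called seeds, record the surplus of the cells before them. A run of $\ell$ seeds forms a *station*. Its bits determine a random *deadline*, which is typically exponential in $\ell$.

***Step 2:*** A station adds up the votes that reach it from the left. Just before its deadline, it sends the total to the right as a train of $\pm1$ tokens. The silent cells relay these to the next surviving station.

***Step 3:*** After its deadline, the station acts as if it were the last one. It discards incoming tokens, paints the cells on its right with its verdict, and erases itself.

No station ever learns whether it is the last. The last one holds almost the whole count, and its paint covers the ring.

### 3.2 Codewords and the Partition of the Input

Let $k$ be a sufficiently large integer, and set
$$q=5000,\qquad K=(q+2)k+2,\qquad R=2^{4k},\qquad \beta=R^2,\qquad b=R^{24}.$$
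The set $\mathcal C$ of *codewords* consists of the words
$$1^k\,01\,w_1\,01\,w_2\cdots01\,w_q\,01\,0^k,\qquad w_i\in\{0,1\}^{k-2}.$$
They have length $K$ and contain $010$. The probability that a codeword occurs at a given place is $\pi=2^{-2k-2q-2}$.

The *position* of an occurrence is its leftmost cell. Two occurrences *abut* if their positions differ by $K$. A *run* is a sequence of distinct occurrences, each abutting the next. The *gap* of an occurrence is the possibly empty word between it and the previous occurrence.

**Lemma 1.** Occurrences of codewords are pairwise disjoint. Given their set of positions, assumed nonempty, the codewords and the gaps are all independent. Each codeword is uniform on $\mathcal C$, and the surplus of each codeword and of each gap has a symmetric law.

### 3.3 Conditions for Correct Classification

The painting phase has to be much longer than the distance between stations of comparable length, so that the last station can paint the whole ring. It also has to be much shorter than the typical deadline, so that a train rarely arrives while it would be discarded. Two exponential time scales, $\beta^\ell$ and $b^\ell$, achieve both.

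Some votes are nevertheless lost at a positive density of places. The input also contains words that imitate the middle of a computation. Any bias in the resulting errors would add up to order $n$ and swamp the margin. We therefore need errors that are exactly symmetric and have small variance.

## 4 Implementation of the Deadline-based Strategy: Performance $1-\varepsilon$ with Two States

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is a two-state cellular automaton $F$ of radius $O(\varepsilon^{-10})$ such that $\mathrm{Perf}_n(F)\ge1-\varepsilon$ for all sufficiently large $n$. This remains true if the uniform configuration must be reached within $O_\varepsilon(n^{72})$ steps.

We define the rule, describe a single station, and reduce the theorem to a bound on the lost votes. That bound is proved in Section 4.1. The lemmas are proved in Appendix A.

**Construction of the rule.** The rule manipulates two kinds of *objects*, each occupying $K$ cells. A *token* has a sign $\pm1$. A *block* has

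- digits $d^0,d^+,d^-\in\{0,\dots,2b-1\}$ and $d^*\in\{0,\dots,2\beta-1\}$;
- five bits: flags $f^0,f^+,f^-$, a mark, and a color.

Assign one codeword to each state of a block and $b$ codewords to each of the two tokens, all distinct. These are the *working words*. A token is always written with the first of its codewords. The number of working words is $512b^3\beta+2b\le b^4$.

All other codewords are *seeds*. Their number is a multiple of $b$, so we can give each seed a *digit* in $\{0,\dots,b-1\}$, using all digits equally often. Let $\alpha$ and $\gamma$ be the probabilities of a seed and of a working word at a given position. For large $k$,
$$R^{-3/4}\le\alpha\le\pi\le R^{-1/2},\qquad \gamma\le b^{-40}.\tag{1}$$

One step of $F$ reads the objects, updates them, and writes them back.

*Reading.* A working word that abuts a seed is ignored. Any other working word is read as the object it encodes. The *vote* $v$ of a seed is the surplus of its gap if the gap has at most $R$ cells, and $0$ otherwise. Put $v^\pm=\max(\pm v,0)$. A seed with digit $d$ is read as the block with $d^0=d$, $d^\pm=d+v^\pm$, and all other fields $0$.

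A block is *first* if no block abuts it on the left, and *last* if none abuts it on the right.

*Updating.* All tests below use the blocks as they are before the step.

1. A last block with $f^+\ne f^-$ *emits* a token of sign $f^+-f^-$ at its own position. Its color becomes $1$ for a plus token and $0$ for a minus token. Other last blocks keep their color. Each remaining block copies the color of its right neighbor.
2. A token at position $a$, whether old or just emitted, is *absorbed* if some block has its position in $[a+K,a+2K)$. Otherwise it moves to $a+K$.
3. Each digit $d$ becomes $(d\bmod\text{base})+e$, as in the table below. For $\sigma\in\{0,+,-\}$, the flag $f^\sigma$ becomes $1$ if $d^\sigma\ge b$, and is otherwise unchanged.
4. A first block is *removed* if it is marked or has $d^*\ge\beta$. Its right neighbor, if there is one, then becomes marked.

| Digit | Base | Input end | $e$ at the input end | $e$ elsewhere |
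|---|---|---|---|---|
| $d^0$ | $b$ | first block | $1$ | $1$ if the left neighbor has $d^0\ge b$, else $0$ |
| $d^\pm$ | $b$ | first block | $2$ if it absorbs a token of sign $\pm$, else $1$ | $1$ if the left neighbor has $d^\pm\ge b$, else $0$ |
| $d^*$ | $\beta$ | last block | $f^0$ | $1$ if the right neighbor has $d^*\ge\beta$, else $0$ |

*Writing.* Define the *color field* $y$ of the old configuration $x$. On a block it is the block's color. It is $1$ on a plus token and $0$ on a minus token. Elsewhere it equals $x$. Write $y_{i-1}\vee y_{i-2}$ in every cell $i$, and then write the working words of the updated objects on top.

**Feasibility of the rule.** The next lemma lets us follow objects instead of cells.

**Lemma 2.** $F$ is a well-defined two-state automaton of radius at most $2R$ that fixes $0^n$ and $1^n$. Reading $F(x)$ gives exactly the updated objects of $x$. Tokens never pass a block. Only first blocks absorb tokens, and each absorbs at most one per step.

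**Behavior of one station.** Assume that the input is not tiled by codewords. A *station* is a maximal run of blocks read from the input. Its *length* $\ell$ is its number of blocks, and its position is that of its first block. It is *intact* until one of its blocks is removed, and *gone* once all have been removed.

A station is either *fresh*, made only of seeds, or *stale*, made only of working words. In a fresh station only the first seed can have a nonzero vote, which we call the vote of the station. Stale stations have vote $0$. A fresh station with digits $d_1,\dots,d_\ell$, from left to right, has *deadline*
$$T=b^\ell-\sum_{j}d_jb^{j-1}=1+\sum_j(b-1-d_j)b^{j-1}.\tag{2}$$
Given the positions and kinds of all codewords, the deadlines are independent, and each is uniform on $\{1,\dots,b^\ell\}$.

**Lemma 3.** (a) A station of length $\ell$ is gone by time $2b^\ell$.

For a fresh station with vote $v$ and deadline $T$, the following also hold.

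(b) It is intact at all times up to $T+\beta^\ell$, and gone by time $T+\beta^\ell+3\ell$.

(c) Let $N^\pm(u)$ be $v^\pm$ plus the number of tokens of sign $\pm$ absorbed in the first $u$ steps. The flag $f^\pm$ of the last block is $0$ before time $\ell$. At time $u+\ell$, for $u\ge0$, it is $1$ if and only if $u+N^\pm(u)\ge T$.

(d) If the station emits in step $t$, having absorbed at most $N$ tokens earlier, then $T+\ell-R-N\le t<T+\ell$ and $t\ge(T-R)/2$.

(e) Suppose that it absorbs $N$ tokens in total, that $T\ge R+N$, and that all of them arrive in the first $T-R-N$ steps. Then the sum of the emitted signs is $v$ plus the sum of the absorbed signs.

A station thus stores its count as the lead of one timer over another.

**A sufficient condition for classification.** Call a run of $m+1$ seeds whose last digit is less than $b/2$ an *$m$-run*. By (2), a station containing an $m$-run has $T\ge b^{m+1}/2$. Let $M=\lceil\log_Rn\rceil$, and let $\mathcal G$ be the event that:

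- (G1) the input contains an $M$-run;
- (G2) it contains no run of $3M$ codewords;
- (G3) it contains no run of $\lceil M/24\rceil$ working words;
- (G4) $|T(s)-T(s')|>R^{7M}$ for all distinct fresh stations $s,s'$ with $\ell(s)>M$.

On $\mathcal G$, for large $n$, the ring is not tiled and a unique fresh station has the largest deadline. We call it the *leader*. The *cut system* is the evolution of the objects in which the leader never emits and is never removed. In that system every token is absorbed within $n$ steps. Let $Y$ be the leader's vote plus the sum of all signs it absorbs there.

**Lemma 4.** For fixed large $k$, $\mathbb P(\mathcal G)\to1$ as $n\to\infty$. On $\mathcal G$, for large $n$, the automaton reaches $1^n$ if $Y>0$ and $0^n$ if $Y<0$, within $2(Rn)^{72}$ steps.

### 4.1 Performance $1-\varepsilon$ is achieved (Proof of Theorem 1)

It remains to show that $Y$ is close to $S$. We work on $\mathcal G$, in the cut system.

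**Geometry and signs.** The *geometry* $\Gamma$ consists of:

- the positions of the input codewords and their kinds (seed, token or block);
- the digits of the seeds;
- the fields $d^0,d^*,f^0$ and the mark of each working block.

It determines $\mathcal G$, the stations, the deadlines and all removal times.

The *sign data* are the surplus of each gap, the sign of each input token, and the fields $(d^+,f^+,d^-,f^-)$ of each working block. By Lemma 1 they are independent given $\Gamma$. Their conditional law is invariant under the *flip*, which negates surpluses and signs and exchanges the $+$ and $-$ fields. The rule treats the two signs alike, and colors do not affect tokens. The flip therefore negates every token at every time.

**Form of the error.** For a station $s$ other than the leader, define its *loss* by
$$L(s)=\text{vote of }s+\text{sum of absorbed signs}-\text{sum of emitted signs}.$$
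The flip shows that $\mathbb E[L(s)\mid\Gamma]=0$. Let $A$ be the sum of all votes and of the signs of all tokens read from the input. Every token is absorbed exactly once, so
$$S-Y=(S-A)+\sum_sL(s).\tag{3}$$

**The votes represent the input.** The difference $S-A$ is made up of three sums: the surpluses of the codewords, the surpluses of the uncounted gaps, and minus the signs of the tokens read from the input. A gap is uncounted if it belongs to a working word or has more than $R$ cells.

Each sum has conditionally independent, symmetric terms, given the positions for the first sum and given $\Gamma$ for the other two. Their second moments on $\mathcal G$ are therefore at most
$$n\pi K^2,\qquad n\gamma R^2+n\sum_{g>R}g^2(1-\pi)^{\lfloor g/K\rfloor},\qquad n\gamma .$$
Since $K=O(\log R)$ and $\pi R\ge R^{1/4}$, the bounds (1) give, for large $k$,
$$\|(S-A)\mathbf 1_{\mathcal G}\|\le\tfrac12R^{-1/5}\sqrt n.\tag{4}$$

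**Losses are local and rare.** For $m\ge1$, call a position $a$ *$m$-regular* if both of the following hold:

- (i) $R^{3m}\ge n$, or the $R^{3m}$ cells before $a$ contain an $m$-run;
- (ii) no run of $\lceil m/24\rceil$ working words begins at $a$ or in those cells.

The *class* of a station $s$ is the least $m\ge\ell(s)$ for which its position is $m$-regular. It is finite and determined by $\Gamma$.

A fresh station $s$ of length $m$ has a *conflict* if $T(s)\le R^{5m}$, or if
$$|T(s)-T(s')-\ell(s')|\le R^{5m}$$
for some other fresh station $s'$ that begins in the $R^{3m}$ cells before it.

**Lemma 5.** On $\mathcal G$, let $s$ be a station of class $m$ other than the leader.

(a) There is an arc $B(s)$ that contains $s$, is determined by $\Gamma$, and has at most $2R^{3m}$ cells, such that $L(s)$ is a function of $\Gamma$ and the sign data in $B(s)$.

(b) $|L(s)|\le2R^{4m}$.

(c) If $m=\ell(s)$, then $s$ is fresh, and $L(s)=0$ unless $s$ has a conflict.

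**Lemma 6.** A given position fails to be $m$-regular with probability at most $R^{-30m}$. It is the position of a fresh station of length $m$ with a conflict with probability at most $R^{-16m}$.

**Losses are summable over the scales.** Call a station of class $m$, other than the leader, *suspect* if $m>\ell(s)$, or if $m=\ell(s)$ and it has a conflict. By Lemma 5(c), only suspect stations have a nonzero loss.

If $m>\ell(s)$, then $m\ge2$ and the position of $s$ is not $(m-1)$-regular. For a given position this has probability at most $R^{-30(m-1)}\le R^{-15m}$. Together with the second bound of Lemma 6, this shows that the expected number of suspect stations of class $m$ is at most $2nR^{-15m}$.

Let $Z_m$ be the sum of their losses, and set $Z_m=0$ outside $\mathcal G$. Given $\Gamma$, two losses with disjoint arcs are independent and have mean zero. The arc of a station of class $m$ meets at most $8R^{3m}/K+1\le R^{3m}$ arcs of that class. Hence
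$$\mathbb E Z_m^2\le2nR^{-15m}\cdot R^{3m}\cdot4R^{8m}=8nR^{-4m},$$
and so
$$\Big\|\mathbf 1_{\mathcal G}\sum_sL(s)\Big\|\le\sum_{m\ge1}\|Z_m\|\le4R^{-2}\sqrt n.\tag{5}$$

**The leader's verdict is right.** Put $\eta=R^{-1/5}$. By (3)–(5), $\|(S-Y)\mathbf 1_{\mathcal G}\|\le\eta\sqrt n$. Chebyshev's inequality gives
$$\mathbb P\big(\mathcal G,\ |S-Y|\ge\sqrt{\eta n}\big)\le\eta .$$
By the central limit theorem, $\mathbb P(|S|\le\sqrt{\eta n})\le\sqrt\eta$ for large $n$. On $\mathcal G$ and outside these two events, $Y$ and $S$ are nonzero and have the same sign. Lemma 4 now yields
$$\mathrm{Perf}_n(F)\ge1-\eta-\sqrt\eta-o(1),$$
with the stated running time. Take the least sufficiently large $k$ for which $3\sqrt\eta\le\varepsilon$. Then $R=O(\varepsilon^{-10})$. ∎

### 4.2 Performance tending to one is impossible

**Theorem 2.** Every two-state cellular automaton $F$ of radius $r$ has at least one of the following properties.

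1. There is $c>0$ such that $\mathrm{Perf}_n(F)\le1-c$ for all large $n$.
2. Whenever $n$ has no prime factor at most $4^r$, $F$ classifies no input other than possibly $0^n$ and $1^n$.

Consequently, $\sup_F\liminf_n\mathrm{Perf}_n(F)=1$, and no rule attains this supremum.

To reach a uniform configuration on a large prime ring, a rule must confuse two words with different numbers of ones. A random input contains linearly many copies of these words. The first step then destroys a part of the surplus of order $\sqrt n$. The proof is in Appendix A.7.

## 5 Conclusion

One deterministic two-state rule can solve the density classification task on all but an arbitrarily small fixed fraction of the inputs of every large ring, and no rule makes that fraction tend to zero. Our constants are very large, and the result does not determine the best rule of radius 3. The optimal relation between radius and error remains open. So does the question of whether performance can tend to one along special ring sizes, such as the powers of 3.

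## A Appendix: Proofs and Calculations

### A.1 Proof of Lemma 1

A codeword ends in $0$ and contains $1^k$ only at its start. A nonempty proper suffix of a codeword therefore cannot be a prefix of a codeword: if it is shorter than $k$ it contains a zero, and otherwise it does not begin with $1^k$. So occurrences are disjoint.

Fix the set of positions. Fill these places with any codewords, and fill the gaps with any words that contain no codeword. A further occurrence would have to lie inside a gap, so there is none. The conditional law is thus a product of uniform laws.

Reversing a word and complementing its bits is an involution that negates the surplus. It preserves $\mathcal C$, and hence it also preserves the set of words of a given length that contain no codeword. This proves the symmetry. ∎

### A.2 Proof of Lemma 2

Consider a token, old or just emitted, at position $a$. By disjointness, no block has its position in $(a,a+K)$. If the token moves, there is therefore no block position in $(a,a+2K)$. So the token neither passes nor overlaps a block. The positions of distinct tokens differ by at least $K$ before the move, and hence after it. The updated objects are thus disjoint, and no block absorbs two tokens in one step.

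If an absorbing block had a left neighbor, that neighbor would have its position in $[a,a+K)$, and so at $a$. This is impossible, because the object at $a$ is a token or a last block. Hence only first blocks absorb tokens.

The sequence $y_{i-1}\vee y_{i-2}$ contains no $010$, since each $1$ of $y$ produces two adjacent ones. By Lemma 1, any codeword of $F(x)$ other than the written ones would be disjoint from them. It would then lie in this sequence, which is impossible. So $F(x)$ contains exactly the written working words and no seeds, and reading it returns the updated objects.

The new value of a cell depends only on the cells within distance $R+10K\le2R$. Uniform configurations contain no codeword and are fixed. ∎

### A.3 Proof of Lemma 3

Consider one of the four digit tracks of an intact station, with base $h\in\{b,\beta\}$. Number the blocks $1,\dots,\ell$ from the input end. Let $c_0(t)$ be the sum of the increments at the input end in the first $t$ steps. Let $c_j(t)$ be the number of times $u<t$ with $d_j(u)\ge h$. Digits stay below $2h$, so
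$$d_j(t)\bmod h=d_j(0)+c_{j-1}(t)-h\,c_j(t+1).$$
Thus $c_j(t+1)=\lfloor(d_j(0)+c_{j-1}(t))/h\rfloor$. With $V=\sum_jd_j(0)h^{j-1}$, iterating gives
$$c_\ell(u+\ell)=\big\lfloor (V+c_0(u))/h^\ell\big\rfloor\qquad(u\ge0).\tag{6}$$
A flag of the last block is $1$ at time $t$ exactly when it was $1$ initially or $c_\ell(t)\ge1$ on its track.

(a) Unless removal has already begun, (6) shows that $f^0=1$ by time $b^\ell+\ell$. From then on, the track $d^*$ receives an increment in every step. By (6) again, the first block has been removed by time $b^\ell+\beta^\ell+2\ell$. The marks then remove one block per step, and $b^\ell+\beta^\ell+3\ell\le2b^\ell$.

(b) In a fresh station, $f^0$ becomes $1$ exactly at time $T+\ell$. The track $d^*$ starts at zero, and there are no marks. So the first removal takes place in step $T+\beta^\ell+2\ell-1$.

(c) The initial digits $d_j^\pm$ with $j\ge2$ are less than $b$. Induction on $j$ gives $c_j(t)=0$ for $t<j$, so the flags are $0$ before time $\ell$. On these tracks,
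$$V+c_0(u)=b^\ell-T+u+N^\pm(u),$$
and (6) applies. Both flags are $1$ from time $T+\ell$ on, which is before any removal.

(d) By (c), $u=t-\ell\ge0$. One flag is $0$, so $u<T$. The other is $1$, so $u+R+\min(N,u)\ge T$.

(e) Let $N^\pm\le R+N$ be the final values of $N^\pm(u)$. They are attained for all $u\ge T-R-N$. By (c), $f^\pm$ becomes $1$ exactly at time $T+\ell-N^\pm$. The emitted signs therefore add up to $N^+-N^-$. ∎

### A.4 Proof of Lemma 4

We begin with a bound on the number of tokens, which is also used for Lemma 5.

**Claim 1.** In the cut system, let an arc begin just after one station and end at the end of a station. Suppose that it contains at most $Q$ input codewords, that all its stale stations have length less than $m/24$, and that no token enters it in the first $H\le\infty$ steps. During these steps, each of its stations absorbs at most $2R^mQ$ tokens, and emits at most $2R^m$ more tokens than it absorbs.

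*Proof.* Let the $i$-th station from the left absorb $N_i$ tokens and emit $E_i$ tokens during these steps. A stale station is gone by time $2b^{m/24}=2R^m$, so $E_i\le2R^m$. A fresh station has $E_i\le N_i+R$ by Lemma 3(d).

Each token absorbed by one of the first $i$ stations is one of the $Q_0$ input tokens of the arc, or was emitted by one of the first $i-1$ stations. Hence
$$\sum_{j\le i}N_j\le Q_0+\sum_{j<i}(N_j+2R^m).$$
It follows that $N_i\le Q_0+2R^m(i-1)\le2R^mQ$. ∎

*Probability of $\mathcal G$.* Recall that $n\le R^M<Rn$. The ring contains $\lfloor n/((M+1)K)\rfloor$ disjoint slots of length $(M+1)K$. Each is an $M$-run independently with probability $\alpha^{M+1}/2$. By (1), the expected number of such runs is at least of order $n^{1/4}/\log n$. So (G1) holds with probability tending to one.

By union bounds, (G2) fails with probability at most $n\pi^{3M}\le n^{-1/2}$, and (G3) with probability at most $nR^{-40M}$. Deadlines are conditionally independent and uniform, so (G4) fails with probability at most $n^2(2R^{7M}+1)b^{-M}$. All three bounds tend to zero.

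*The leader is left alone.* Let $T$ and $\ell$ be the leader's deadline and length. By (G1) and (G2), $T\ge b^{M+1}/2$ and $M<\ell<3M$.

Stale stations are gone by time $2R^M$. By (G2), (G4) and Lemma 3(b), the other fresh stations are gone by time $T-R^{7M}+R^{6M}+9M$. So in the cut system, the leader is the only object left at time $t_0=T-R^{6M}$. Claim 1, applied to the whole ring cut after the leader, shows that the number $N$ of tokens it absorbs satisfies $N+R\le R^{3M}$.

While the leader is intact, the true evolution agrees with the cut system up to the leader's first emission. By Lemma 3(d), that emission cannot come before time $T-R^{3M}>t_0$.

*The leader paints the ring.* Suppose that $Y\ne0$. Put $\theta=1$ if $Y>0$ and $\theta=0$ otherwise. By Lemma 3(c), the flag with the sign of $Y$ becomes $1$ strictly before the other one. So the leader emits at least one token, all its tokens have the sign of $Y$, and it emits none from time $T+\ell$ on.

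At time $t_1=T+2\ell+n$, all its blocks have color $\theta$ and all its tokens have come back and been absorbed. By induction on $j$, the $j$-th cell after the leader has color field $\theta$ from time $t_1+j$ on, as long as the leader is intact. It is still intact at time $t_1+n$, because $\beta^\ell\ge n^2$.

At that time the color field is identically $\theta$. It stays so, since no token is emitted again and no color changes. The leader is gone by time $2b^{3M}\le2(Rn)^{72}$, and the configuration is then $\theta^n$. ∎

### A.5 Proof of Lemma 5

Put $H=2b^m$, so that $s$ is gone by time $H$. Call a station a *wall* if it is the leader, or if it is fresh with deadline at least $b^{m+1}/2$. By Lemma 3(b,d) and the definition of the cut system, a wall stays intact and emits nothing during the first $H$ steps, whatever the sign data are. The station $s$ is not a wall, since it is not the leader and $\ell(s)\le m$.

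(a) By (i), some wall ends within the $R^{3m}$ cells before $s$. If $R^{3m}\ge n$, the leader is such a wall. Let $B(s)$ run from just after the nearest wall on the left to the end of $s$. It has at most $R^{3m}+mK\le2R^{3m}$ cells, and it contains the gaps of all its codewords. No token enters it during the life of $s$. This proves (a).

(b) By (ii), every stale station of $B(s)$ has length less than $m/24$. Apply Claim 1 with $Q=2R^{3m}/K$. The number $N$ of tokens absorbed by any one station of $B(s)$ in the first $H$ steps satisfies
$$N+2R^m\le R^{4m}.\tag{7}$$
For $s$ itself this gives $|L(s)|\le R+N+(N+2R^m)\le2R^{4m}$.

(c) If $\ell(s)=m$, then $s$ is too long to be stale. Write $T=T(s)$ and suppose that $s$ has no conflict, so that $T>R^{5m}$. A token absorbed by $s$ comes from $B(s)$ and has traveled for at most $R^{3m}$ steps. Input tokens and tokens from stale stations therefore arrive in the first $2R^m+R^{3m}\le T-R^{4m}$ steps.

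Now let $s'$ be another fresh station of $B(s)$, and put $D=T(s')+\ell(s')$. By (7) and Lemma 3(d), its emissions before time $H$ lie in $[D-R^{4m},D)$. As there is no conflict, one of two cases holds.

- $D<T-R^{5m}$. Then any of its tokens absorbed by $s$ arrives in the first $T-R^{4m}$ steps.
- $D>T+R^{5m}$. Then $s$ is gone before $s'$ emits, because $R^{5m}-R^{4m}\ge\beta^m+3m$.

So all tokens absorbed by $s$ arrive in the first $T-R^{4m}$ steps. By (7), Lemma 3(e) applies and gives $L(s)=0$. ∎

### A.6 Proof of Lemma 6

Condition (i) can fail only if $R^{3m}<n$. In that case, cut the $R^{3m}$ cells into disjoint slots of length $(m+1)K$. Each slot is an $m$-run independently with probability $\alpha^{m+1}/2\ge R^{-2m}/2$. So (i) fails with probability at most
$$\exp\Big(-\frac{R^m}{4(m+1)K}\Big)\le R^{-31m},$$
for all $m\ge1$ once $k$ is large. By (1), condition (ii) fails with probability at most $(R^{3m}+1)\gamma^{m/24}\le R^{-36m}$. These bounds add up to at most $R^{-30m}$.

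For the second statement, condition on the positions and kinds of all codewords and on the digits of all seeds outside the station. Its deadline is then uniform on $R^{24m}$ values. At most $(R^{3m}/K+2)(2R^{5m}+1)\le R^{8m}$ of these values produce a conflict. ∎

### A.7 Proof of Theorem 2

For a word $u$, let $\varphi(u)$ be the word obtained by applying the local rule to its successive windows of length $2r+1$. Call two words $u,u'$ *twins* if:

- they have the same length, the same first $2r$ symbols and the same last $2r$ symbols;
- $\varphi(u)=\varphi(u')$;
- they have different numbers of ones.

Replacing an occurrence of $u$ in a ring by its twin does not change $F(x)$. Indeed, every window that contains a changed cell lies inside the occurrence.

**Case 1: twins exist.** Let $u,u'$ be twins of length $\lambda$, and mark off $\lfloor n/\lambda\rfloor$ disjoint slots of that length. Call a slot *free* if it holds $u$ or $u'$, and let $N$ be the number of free slots. Condition on the set of free slots and on all cells outside them. This determines $F(x)$, and hence the final verdict, if there is one. Under this conditioning,
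$$S=\mu+\Delta\sum_{i=1}^N\xi_i .$$
Here the $\xi_i$ are independent uniform signs, $\Delta\ge1$ is the absolute difference between the numbers of ones of the twins, and $\mu$ is the conditional mean of $S$.

Since $\mathbb E\mu^2\le\mathbb ES^2=n$, we have $|\mu|\le2\sqrt n$ with probability at least $3/4$. With $\kappa=2^{-\lambda}/\lambda$, the law of large numbers gives $N\ge\kappa n$ with probability tending to one. For large $n$, both events hold together with probability at least $1/2$.

When both hold, each of the events $S>0$ and $S<0$ has conditional probability at least
$$\mathbb P\Big(\sum_{i\le N}\xi_i>2\sqrt{N/\kappa}\Big).$$
By the central limit theorem, this is at least a constant $c'>0$ for large $n$. The verdict is fixed by the conditioning, so $F$ fails on at least one of the two events. Property 1 follows with $c=c'/2$.

**Case 2: there are no twins.** Let $n$ have no prime factor at most $4^r$, and suppose that $F(x)$ is uniform. We show that $x$ is uniform.

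Extend $x$ periodically. Two of the windows $x[i,i+2r)$ with $0\le i\le4^r$ coincide. After a rotation we may assume that $x[0,2r)=x[m,m+2r)$ for some $1\le m\le4^r$. Let $x'$ be the $m$-periodic sequence that agrees with $x$ on $[0,m)$. It then agrees with $x$ on $[0,m+2r)$, so each of its windows of length $2r+1$ occurs in $x$.

The words $x[0,mn+2r)$ and $x'[0,mn+2r)$ both begin and end with $x[0,2r)$. They also have the same constant image under $\varphi$. Since they are not twins, they have equally many ones. If $x$ has $j$ ones in $[0,n)$ and $x'$ has $j'$ ones in $[0,m)$, this says that $mj=nj'$. As $\gcd(m,n)=1$, $n$ divides $j$, and so $x$ is uniform.

By induction, a non-uniform input never becomes uniform. This is property 2.

In both cases $\liminf_n\mathrm{Perf}_n(F)<1$. Together with Theorem 1, this proves the last assertion. ∎

## B Appendix: Discussions

### B.1 Why stale stations cannot be avoided

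With only two states, every pattern used in the computation is also a possible piece of the input. A large random ring contains such patterns at positive density, and no local test distinguishes them from the real ones. The rule therefore lets them run. A stale station of length $\ell$ injects at most $2b^\ell$ tokens and occurs at a given position with probability at most $b^{-40\ell}$. This is why working words are chosen to be so much rarer than seeds.

### B.2 Why the deadlines are random

If the deadline depended only on the length, neighboring stations of equal length would discard each other's trains. This would happen with a fixed positive probability at every scale, and the losses would not be summable. Reading the deadline from the input makes a conflict exponentially unlikely in the length of the station.

## C Appendix: Related work

The closest negative result is that of Land and Belew [5], extended to probabilistic automata in [6]. Both exclude only perfect classification. Kari and Le Gloannec [19] found misclassified inputs of extreme density for the Gács–Kurdyumov–Levin and modified traffic rules. None of these results gives a constant fraction of failures for an arbitrary rule. Our twins are Moore's mutually erasable patterns [18], with the added requirement that their numbers of ones differ.

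Among positive results, Fukś [8] shows that the task becomes easy once an external clock knows $n$. Fatès [9] obtains any desired accuracy with a probabilistic rule whose parameter depends on $n$. Balbi, Perrot, Rolland and Ruivo [20] keep the local majority rule and change the network. In Theorem 1 the network is the ring, and the rule is deterministic and independent of $n$.

Several tools come from earlier work. Seeds that exist only at time zero, computation in growing segments, and the encoding of auxiliary states by words appear in [14, 15]. Hellouin de Menibus and Sablik [14] also make a limit measure depend on the density of a special state. Those results concern limit measures on $\mathbb Z$, where neither precision $\sqrt n$ nor exact termination is needed. Electing a leader through random identifiers of random length follows Afek and Matias [16]. Codes whose words cannot overlap go back to Gilbert [17]. The division into silent relays and increasingly rare active sites, with a growth rate chosen so that the harm is summable, is taken from [12, 13].
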